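\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbf{W}}

\title{Vector Bin Packing in Random Order:\\ Nearly Tight Bounds in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin packing with $d$-dimensional items that arrive in uniformly random order. In adversarial order, the best competitive ratio is nearly linear in $d$, already for sequences of $d$ items. We determine how much a random order helps: for $n$ items, the optimal ratio is $\min\{d,\log n\}$, up to factors polylogarithmic in $d$.

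On the positive side, we give an $O(\log n\log^3 d)$-competitive algorithm. It re-solves an offline problem whenever an item arrives and follows the solution for this item. It uses unbounded computation, and its main part works for an arbitrary, unknown, downward-closed constraint on the content of a bin.

On the negative side, every algorithm has ratio $\Omega(M/\log^3 M)$ for $M=\min\{d,\log n\}$. In particular, on long sequences First Fit is optimal up to a factor $O(\log^3 d)$, even if the items are drawn independently from a known distribution. We also prove a lower bound of $\Omega((\log n/\log\log n)^2)$ for $d\geq n^2$, so the polylogarithmic factor in the upper bound cannot be removed entirely.
\end{abstract}

\section{Introduction}

In the classic online bin packing problem, items arrive one at a time, and each must be placed for good in a bin of unit capacity. The goal is to use few bins. In \emph{vector bin packing}, an item is a vector in $[0,1]^d$, and a set of items fits into a bin if its sum is at most $1$ in every coordinate. This is the basic model for assigning jobs to machines with several resources. First Fit is $O(d)$-competitive~\cite{GGJY}, and against an adversarial order no algorithm is much better~\cite{ACKS,BCEL}.

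In this paper, the adversary chooses the $n$ items, but they arrive in uniformly random order. An algorithm knows $n$ and $d$ and may be randomized. It is \emph{$c$-competitive} if the number of bins it uses satisfies $\Ex{\ALG}\leq c\cdot\OPT$ on every instance. For $d=1$, this model goes back to Kenyon~\cite{Kenyon}. For large $d$, it was, to our knowledge, open whether a random order removes the polynomial dependence on the dimension. We know of no earlier algorithm with ratio $o(d)$, and of no earlier lower bound polynomial in $d$.

Our algorithm resembles the method of Kesselheim and T\"onnis~\cite{KT} for submodular secretary problems, which builds on~\cite{KRTV}. They solve the offline problem again in every round and let the solution decide on the current item. The solution depends on the set of items but not on their order. One can therefore fix the set and regard the identity of the newest item as random. We consider a problem in which every item has to be served. As in~\cite{KT}, we separate the loss caused by deciding online from the loss caused by limited computation, and we study only the former.

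\subsection{Our Contribution}

We show that the optimal competitive ratio lies between
\[
\Omega\left(\frac{\min\{d,\log n\}}{\log^3 d}\right)
\qquad\text{and}\qquad
O\left(\min\{d,\ \log n\log^3 d\}\right)
\]
for all $d,n\geq 2$. Thus a random order gives a ratio polylogarithmic in $d$ whenever $n$ is at most quasi-polynomial in $d$. The advantage fades as $\log n$ grows, and it is essentially gone once $n$ is exponential in $d$.

The upper bound comes from a general result (Theorem~\ref{thm:general}). Suppose that the sets fitting into a bin form any downward-closed family, and that they have size at most $s$. Then there is an $O(\log(2\,\OPT)\log^3 s)$-competitive algorithm, which only tests sets of items that have already arrived. For example, this gives ratio $O(\log^4 n)$ for coloring arbitrary hypergraphs. For vector bin packing, we can reduce to $s=O(d\log d)$ (Theorem~\ref{thm:vector}).

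The lower bound (Theorem~\ref{thm:long}) uses independent draws from an explicit uniform distribution. It also holds for the asymptotic ratio, where an additive constant is allowed. A variant gives a bound polynomial in $d$ for vectors in $\{0,1\}^d$.

Finally, one might hope for the ratio $O(\log n)$ in all dimensions. We rule this out with a lower bound of $\Omega((\log n/\log\log n)^2)$, which holds already for graph coloring (Theorem~\ref{thm:high}).

We do not determine the exact power of $\log d$. Our algorithm takes exponential time. A polynomial-time algorithm with the same guarantee is not to be expected, because the problem contains graph coloring with $d=n^2$, and coloring is NP-hard to approximate within $n^{1-\varepsilon}$~\cite{Zuckerman}.

\subsection{Related Work}

For adversarial order, Garey et al.~\cite{GGJY} show that First Fit has asymptotic ratio $d+0.7$. Azar et al.~\cite{ACKS} prove a lower bound of $\Omega(d^{1-\varepsilon})$, and Balogh et al.~\cite{BCEL} prove $\Omega(d/\log^2 d)$ for the asymptotic ratio. Vectors with small entries admit a constant ratio~\cite{ACFR}. Work on random order has concentrated on one dimension~\cite{Kenyon,ADKS,HKS}.

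The closest earlier algorithm is due to Yoneda and Yoneda~\cite{YY} and concerns the special case of graph coloring. In random order, they color $k$-colorable graphs with $O(k^3\log^2k\log^4n)$ colors and obtain the ratio $\widetilde O(n^{2/3})$. In adversarial order, the ratio is $\Omega(n/\log^2n)$~\cite{HS}. On forests in random order, First Fit has ratio $\Theta(\log n/\log\log n)$~\cite{BGLP}; see~\cite{XLL} for lower bounds against other algorithms. Random-order set cover has ratio $O(\log(mn))$ for $m$ known sets~\cite{GKL}. This does not help here, since the number of feasible sets is exponential.

The related maximization problem is to fill a single bin. For known downward-closed constraints, Rubinstein and Singla~\cite{RS} give an $O(\log n)$-competitive secretary algorithm. Babaioff et al.~\cite{BIK} prove a lower bound by hiding one unusually large group among many small ones. Naori and Raz~\cite{NR} realize such groups in few dimensions, using entries on exponential scales. Our first lower bound uses both ideas. For bin packing, however, one large group is not enough. Almost every item must belong to one, and the online algorithm must still be unable to find them.

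Our algorithm also borrows from several places. Singla~\cite{Singla} resolved the matroid secretary conjecture by swapping arriving elements with sampled ones while preserving the distribution of the sample. Aminian et al.~\cite{ANN} keep a Gibbs distribution stationary in online contention resolution. Drawing one set after another with exponential weights, and charging an element only until it is covered, comes from the private set cover algorithm of Gupta et al.~\cite{GLMRT}. Bounding the average size of an independent set by counting goes back at least to Shearer~\cite{Shearer}.

\section{Bin Packing with Downward-Closed Constraints}\label{sec:general}

Let $U$ be a set of $n$ items. Let $\F\subseteq 2^U$ be a family of \emph{feasible} sets that is closed under taking subsets and contains all singletons. The content of every bin must be feasible. The algorithm can test feasibility for sets of items that have arrived. We write $k=\OPT$, and we assume that the algorithm knows a number $s\geq2$ with $n\leq sk$. Any upper bound on the size of feasible sets will do. It does not need to know $k$.

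We first describe the offline algorithm $\A$. A \emph{packing} of $S\subseteq U$ is an infinite sequence $\W=(W_1,W_2,\ldots)$ of disjoint, possibly empty, feasible sets with union $S$. Let
\[
\rho=\frac1{10\ln s}\qquad\text{and}\qquad Z(T)=\sum_{W\subseteq T,\ W\in\F}\rho^{|W|}\enspace.
\]
On input $S$, algorithm $\A$ sets $S_1=S$. For $c=1,2,\ldots$, it draws a feasible $W_c\subseteq S_c$ with probability $\rho^{|W_c|}/Z(S_c)$ and sets $S_{c+1}=S_c\setminus W_c$. Almost surely $S_c$ is eventually empty. As $Z(\emptyset)=1$, the packing $\W$ is returned with probability
\begin{equation}\label{eq:mu}
\mu_S(\W)=\frac{\rho^{|S|}}{\prod_{c\geq1}Z(S_c)}\enspace.
\end{equation}

For $v\notin S$, let $\W^{v\to c}$ be the result of adding $v$ to $W_c$. We set $\mu_{S+v}(\W^{v\to c})=0$ if $W_c+v$ is infeasible, and define
\begin{equation}\label{eq:g}
g(\W,v)=\frac{\sum_{c\geq1}\mu_{S+v}(\W^{v\to c})}{\mu_S(\W)}\enspace.
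\end{equation}
This is the factor by which the presence of $v$ changes the probability that the other items are packed as in $\W$. We will see that it is positive and finite. If a packing $\W^+$ contains $u$, then $\W^+-u$ denotes the packing without $u$, and we abbreviate $g_u(\W^+)=g(\W^+-u,u)$.

The online algorithm gives each of the first three items its own bin. Afterwards it works in epochs, each with new bins numbered $1,2,\ldots$. An epoch that starts after $t$ arrivals serves the next $\lfloor t/3\rfloor$ items, or all remaining ones if there are fewer, by Algorithm~\ref{alg}. It keeps a virtual packing $\W$, which initially consists of old items only. Every new item is inserted into $\W$ and normally displaces one old item.

\begin{algorithm}[ht]
\caption{One epoch, starting after $t$ arrivals}\label{alg}
Set $m:=\lfloor t/3\rfloor$ and let $S$ be the set of the first $3m$ items\;
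Split $S$ into triples $T_1,\ldots,T_m$ by arrival position, and draw $\W:=\A(S)$\;
\For{the $j$-th item $v$ of the epoch}{
  Draw $c$ with probability proportional to $\mu_{S+v}(\W^{v\to c})$\tcp*{re-solve with $v$}
  Set $\W^+:=\W^{v\to c}$\tcp*{tentative bin}
  Form a circle from arcs of length $1/g_x(\W^+)$, $x\in T_j+v$, in uniformly random order\;
  Draw a uniform point on the arc of $v$, and let $u$ own the antipodal point\;
  Set $S:=(S+v)-u$ and $\W:=\W^+-u$\;
  \leIf{$u\neq v$}{put $v$ into bin $c$}{put $v$ into a private bin}
}
\end{algorithm}

An item that is put into bin $c$ stays in $W_c$ until the epoch ends, because step $j$ only removes a member of $T_j+v$. Hence bin $c$ is always a subset of $W_c$, and the output is feasible.

\begin{theorem}\label{thm:general}
The algorithm uses $O(k\log(2k)\log^3s)$ bins in expectation.
\end{theorem}

\subsection{Analysis Technique}

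Optimal packings of $S$ and $S+v$ can be completely different, so an exact offline algorithm is a poor guide. Algorithm $\A$ gives up logarithmic factors in exchange for stability. We first bound this loss.

\begin{proposition}\label{prop:offline}
For every $S\subseteq U$, the expected number of nonempty sets in $\A(S)$ is $O(k\log(2k)\log^2s)$.
\end{proposition}

\begin{proof}
Condition on $S_c=T$. Some feasible subset of $T$ has at least $|T|/k$ items, and all its subsets are feasible. Thus $Z(T)\geq(1+\rho)^{|T|/k}\geq e^{\rho|T|/(2k)}$, and
\[
\Ex{(4k)^{-|W_c|}}\leq\frac{(1+\rho/(4k))^{|T|}}{Z(T)}\leq e^{-\rho|T|/(4k)}\enspace.
\]
Jensen's inequality gives $\Ex{|W_c|}\geq\eta|T|$ for $\eta=\rho/(4k\ln(4k))$. After $\lceil\eta^{-1}\ln s\rceil$ draws, the expected number of remaining items is therefore at most $|S|/s\leq k$. Every later nonempty set contains one of them.
\end{proof}

The rest of the analysis looks backwards, as in~\cite{KT}. We fix the four items $T_j+v$ and ask which of them came last. Given the tentative packing, the answer is $x$ with probability proportional to $1/g_x(\W^+)$. The algorithm removes an item with the same distribution, so the virtual packing remains an exact sample from $\A$. Stability means that the four probabilities are almost always close to each other. In this case the new item is never the one removed.

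\subsection{Proof of Theorem~\ref{thm:general}}

We begin with stability. It holds for every single item $v$, however untypical it is of $S$.

\begin{lemma}\label{lem:stable}
Let $v\notin S$, let $\W\sim\mu_S$, and write $g=g(\W,v)$. Then $0<g<\infty$,
\[
\Pr{g<\tfrac12}\leq\frac1s\enspace,\qquad\text{and}\qquad \Ex{g\cdot\mathbf 1_{g>3/2}}\leq\frac3{2s}\enspace.
\]
\end{lemma}

\begin{proof}
Let $a_c$ be the indicator of $W_c+v\in\F$, and let $q_c=\Ex{a_c\mid W_1,\ldots,W_{c-1}}$. Splitting the feasible subsets of $S_c+v$ according to whether they contain $v$ gives $Z(S_c+v)=(1+\rho q_c)Z(S_c)$. Set $P_c=\prod_{i\leq c}(1+\rho q_i)^{-1}$. By \eqref{eq:mu} and \eqref{eq:g},
\[
g=\rho\sum_{c\geq1}a_cP_c\enspace.
\]
Once $S_c$ is empty, we have $a_c=q_c=1$, and $P_c$ decreases geometrically. So $0<g<\infty$. Moreover, $\rho q_cP_c=P_{c-1}-P_c$, and hence $\sum_cq_cP_c=1/\rho$ for every outcome.

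Both $q_c$ and $P_c\in[0,1]$ are determined by $W_1,\ldots,W_{c-1}$. For every real $\theta$, convexity gives
\[
\Ex{e^{\theta a_cP_c}\mid W_1,\ldots,W_{c-1}}=1+q_c(e^{\theta P_c}-1)\leq\exp\left((e^\theta-1)q_cP_c\right)\enspace.
\]
Thus $\exp\big(\sum_{c\leq C}(\theta a_c-(e^\theta-1)q_c)P_c\big)$ is a supermartingale in $C$. Fatou's lemma yields
\[
\Ex{e^{\theta g/\rho}}\leq e^{(e^\theta-1)/\rho}\enspace.
\]
With $\theta=-1/2$, Markov's inequality gives $\Pr{g<1/2}\leq e^{(e^{-1/2}-3/4)/\rho}\leq e^{-1/(10\rho)}=1/s$. For the second bound, note that $xe^{-x/(3\rho)}$ is decreasing for $x\geq3/2$. Hence $g\cdot\mathbf 1_{g>3/2}\leq\frac32e^{(g-3/2)/(3\rho)}$. With $\theta=1/3$, the expectation is at most $\frac32e^{(e^{1/3}-3/2)/\rho}\leq\frac3{2s}$.
\end{proof}

Now fix an epoch, and let $v_1,\ldots,v_{m'}$ be its items, where $m'\leq m$. We condition on the unordered sets $G_j=T_j+v_j$ for $j\leq m'$ and on the triples $T_j$ for $j>m'$. Let $V$ be the union of all these sets. Between two steps, $S$ omits exactly one item $o_j$ of each $G_j$ and contains the rest of $V$. We call $(o_1,\ldots,o_{m'},\W)$ the \emph{state}.

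\begin{lemma}\label{lem:invariant}
Initially and after every step, the $o_j$ are independent and uniform in their sets $G_j$, and given them, $\W$ has distribution $\mu_S$. Each step opens a private bin with probability at most $10/s$.
\end{lemma}

\begin{proof}
Initially $o_j=v_j$, and the first statement follows from the random order. Suppose it holds before step $j$. At this time we still have $o_j=v_j$, so the step depends only on the state and on fresh randomness.

Condition on all $o_i$ with $i\neq j$, and let $T$ be $V$ without these items. The arriving item $v$ is uniform in $G_j$, and $\W\sim\mu_{T-v}$. By \eqref{eq:g}, the index $c$ is drawn with probability $\mu_T(\W^{v\to c})/(\mu_{T-v}(\W)\,g(\W,v))$. For every $x\in G_j$ and every packing $\mathbf X$ of $T$, we get
\begin{equation}\label{eq:posterior}
\Pr{v=x,\ \W^+=\mathbf X}=\frac{\mu_T(\mathbf X)}{4\,g_x(\mathbf X)}\enspace.
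\end{equation}
Given $\W^+$ and the arrangement of the arcs, the point drawn by the algorithm is therefore uniform on the whole circle. So is its antipode. Hence \eqref{eq:posterior} also holds with $u$ in place of $v$. For every packing $\mathbf Y$ of $T-x$, this implies
\[
\Pr{u=x,\ \W^+-u=\mathbf Y}=\sum_{c\geq1}\frac{\mu_T(\mathbf Y^{x\to c})}{4\,g(\mathbf Y,x)}=\frac{\mu_{T-x}(\mathbf Y)}4\enspace.
\]
Since $u$ is the new value of $o_j$, the first statement is preserved.

Suppose that $g_v(\W^+)\geq1/2$ and that $g_x(\W^+)\leq3/2$ for the three other items $x\in G_j$. Then the arc of $v$ has length at most $2$, and the other arcs have total length at least $2$. So $u\neq v$ almost surely.

It remains to bound the probability of the other cases, for which we also condition on $v$. By Lemma~\ref{lem:stable}, we have $g_v(\W^+)<1/2$ with probability at most $1/s$. For each $x\in G_j-v$, Equation~\eqref{eq:posterior} gives
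\[
\Pr{g_v(\W^+)\geq\tfrac12,\ g_x(\W^+)>\tfrac32}
\leq2\sum_{\mathbf X:\,g_x(\mathbf X)>3/2}\mu_T(\mathbf X)
=2\sum_{\mathbf Y:\,g(\mathbf Y,x)>3/2}\mu_{T-x}(\mathbf Y)\,g(\mathbf Y,x)\enspace.
\]
By Lemma~\ref{lem:stable}, this is at most $3/s$. The total is at most $1/s+3\cdot3/s=10/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The numbered bins of an epoch are subsets of the sets in its final virtual packing. By Lemma~\ref{lem:invariant} and Proposition~\ref{prop:offline}, in expectation $O(k\log(2k)\log^2s)$ of them are nonempty. The expected number of private bins of the epoch is at most $10n/s\leq10k$.

The epochs that start at $t<k$ serve at most $2k$ items in total, so they use at most $2k$ bins. Every complete epoch increases $t$ by a factor of at least $7/6$. As $n\leq sk$, there are $O(\log s)$ further epochs.
\end{proof}

\section{Vector Bin Packing}\label{sec:vector}

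A bin can hold arbitrarily many vectors, so Theorem~\ref{thm:general} does not directly give a good bound in terms of $d$. We treat small vectors separately. That they are easy is known~\cite{ACFR}, and we include a short argument.

\begin{theorem}\label{thm:vector}
For $d\geq2$, vector bin packing in random order has an algorithm with $\Ex{\ALG}=O(\OPT\log(2\,\OPT)\log^3d)$. Consequently, there is an $O(\min\{d,\log n\log^3d\})$-competitive algorithm.
\end{theorem}

\begin{proof}
Let $\tau=1/(4\ln(3d))$. An item is \emph{small} if all its entries are at most $\tau$, and \emph{large} otherwise. A bin holds at most $s=d/\tau$ large items. The large items arrive in random order, and the algorithm of Section~\ref{sec:general} does not use their number. We pack them by Theorem~\ref{thm:general}.

When a small item arrives, let $L\geq1$ be the least power of two that bounds every coordinate of the sum of the small items so far, including the current one. For each value of $L$, we reserve $8L$ new bins. As $L\leq2\,\OPT$, these are at most $32\,\OPT$ bins in total. The item picks one of the current $8L$ bins uniformly at random. If it does not fit there, it \emph{overflows}. Overflowing items are packed separately by Next Fit, which starts a new bin whenever an item does not fit into the current one.

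Fix a small item, its chosen bin, and a coordinate. The load $X$ of the earlier items that picked this bin is a sum of independent terms in $[0,\tau]$, and $\Ex{X}\leq1/8$. Therefore $\Ex{e^{X/\tau}}\leq e^{(e-1)/(8\tau)}\leq e^{1/(4\tau)}$, and $\Pr{X>3/4}\leq e^{-1/(2\tau)}\leq d^{-2}$. Since $\tau\leq1/4$, the item overflows with probability at most $1/d$.

The entries of all items sum to at most $d\cdot\OPT$. For the overflowing items, the expected sum is thus at most $\OPT$. In any two consecutive bins of Next Fit, the entries sum to more than $1$. So it uses at most $2\,\OPT+1$ bins in expectation. This proves the first statement. By the same argument, Next Fit applied to all items uses at most $2d\cdot\OPT+1$ bins. Given $n$ and $d$, we run the algorithm with the better bound.
\end{proof}

\section{Lower Bound for Long Sequences}\label{sec:long}

Next, we show that the factor $\log n$ is needed until it reaches the guarantee of First Fit.

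\begin{theorem}\label{thm:long}
Let $M=\min\{d,\log n\}\geq2$. Every algorithm for vector bin packing in random order has competitive ratio $\Omega(M/\log^3M)$. If $n$ is unrestricted, the bound $\Omega(d/\log^3d)$ holds even with an additive constant depending on $d$, and even for items drawn independently from a known distribution that depends on $n$. For items in $\{0,1\}^d$, the corresponding bound is $\Omega(d^{1/3}/\log^3d)$.
\end{theorem}

Fix an integer $w\geq2$, let $r=\binom{2w}{w}$, and let $q\geq q_0=\lceil2w\,r^{1+r/w}\rceil$ be an integer. A \emph{point} is an element of $[q]^{2w}$, and we call its $2w$ positions \emph{axes}. A \emph{shape} is a set of $w$ axes, so there are $r$ shapes. A \emph{subcube} is a pair $(A,y)$ of a shape $A$ and values $y\in[q]^A$. It contains the points that extend $y$. There are $rq^w$ subcubes, and every point lies in exactly one subcube of each shape.

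\begin{lemma}\label{lem:encoding}
The subcubes can be represented by vectors in $[0,1]^{2wr}$ such that a collection of them fits into a bin if and only if they have distinct shapes and a common point. The same is possible with vectors in $\{0,1\}^{d}$ for $d=O(r^2w\log q)$.
\end{lemma}

\begin{proof}
Subcubes have a common point exactly if every two of them agree on their common axes. For $z\in[q]$, let $f_+(z)=r^{-z-1}$ and $f_-(z)=r^{z-q-2}$. Both lie in $(0,r^{-2}]$. We use a coordinate $(B,i,\sigma)$ for every shape $B$, axis $i\in B$, and sign $\sigma$. There, the subcube $(A,y)$ has the entry
\[
\begin{cases}
1-(r-1)f_\sigma(y_i)&\text{if }A=B,\\
f_\sigma(y_i)&\text{if }A\neq B\text{ and }i\in A,\\
0&\text{otherwise.}
\end{cases}
\]
Subcubes with distinct shapes and a common point have load at most $1$ everywhere. Two subcubes of the same shape do not fit, because entries of the first kind exceed $1/2$. Finally, suppose $(A,y)$ and $(B,y')$ have different shapes and $y_i\neq y'_i$ on a common axis. For one of the signs, $f_\sigma(y_i)\geq rf_\sigma(y'_i)$. Then coordinate $(B,i,\sigma)$ is overloaded.

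For the binary version, give each shape one coordinate in which all its subcubes have a $1$. Order the shapes, and write the values in binary. For each pair of shapes $A<B$, each common axis, and each bit position, add two coordinates named $0$ and $1$. A subcube whose bit is $b$ has a $1$ in coordinate $b$ if its shape is $A$, and in coordinate $1-b$ if its shape is $B$. All other entries are $0$. Two such subcubes collide exactly if their bits differ.
\end{proof}

The input consists of $n=q^w$ subcubes, drawn independently and uniformly at random. A typical point then lies in about one input subcube. But every subcube contains so many points that it usually has some that lie in $r$ input subcubes. An offline algorithm can use these points, whereas an online algorithm cannot foresee them.

\begin{lemma}\label{lem:online}
Every online algorithm has $\Ex{\ALG}\geq n/(w+2)$.
\end{lemma}

\begin{proof}
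Call the insertion of $(A,y)$ into a bin \emph{free} if the shapes already in this bin cover $A$. The first item of a bin covers $w$ axes. So a bin receives at most $w+1$ insertions that are not free.

For a given bin and shape, at most one subcube can be inserted freely, because its values are prescribed by the content of the bin. If $b$ bins are nonempty, the next insertion is thus free with probability at most $rb/(rq^w)=b/n$. As $b\leq\ALG$, the expected number of free insertions is at most $\Ex{\ALG}$. Altogether $n\leq(w+2)\Ex{\ALG}$.
\end{proof}

\begin{lemma}\label{lem:opt}
$\Ex{\OPT}=O(n\ln r/r)$.
\end{lemma}

\begin{proof}
We let the number of draws be Poisson with mean $2n$. It is at least $n$ with probability at least $1/2$, so this reduces the expected optimum by a factor of at most $2$. Now the multiplicities of the subcubes are independent Poisson variables with mean $2/r$. Every copy after the first gets its own bin, which costs at most $rn\cdot\frac12(2/r)^2=2n/r$ bins in expectation.

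Each subcube is present independently with probability $p=1-e^{-2/r}\in[1/r,2/r]$. A point is \emph{full} if all $r$ subcubes containing it are present. Fix a subcube, condition on its presence, and let $X$ count its full points. Then $\Delta:=\Ex{X}=q^wp^{r-1}\geq r$.

Consider the ordered pairs of points of this subcube that agree on exactly $i$ of the $w$ remaining axes. They form at most a $(w/q)^i$ fraction of all pairs. The two points of such a pair share exactly $\binom{w+i}{w}$ subcubes. For $i=0$, this is only the fixed subcube. The binomial coefficient at least doubles in each step up to $i=w$, so $\binom{w+i}{w}\leq ri/w$ for $1\leq i\leq w$. Hence
\[
\frac{\Ex{X^2}}{\Delta^2}\leq1+\sum_{i=1}^w\left(\frac wq\right)^ip^{-\binom{w+i}{w}}
\leq1+\sum_{i=1}^w\left(\frac{w\,r^{r/w}}q\right)^i\leq1+\frac1r\enspace.
\]
By Chebyshev's inequality, $X<\Delta/2$ with probability at most $4/r$.

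Mark every point independently with probability $2\ln r/\Delta$, and open a bin for every marked full point. The expected number of these bins is $q^{2w}p^r\cdot2\ln r/\Delta\leq4n\ln r/r$. A present subcube goes into the bin of any marked full point it contains. This is feasible by Lemma~\ref{lem:encoding}. It contains no such point with probability at most $4/r+e^{-\ln r}=5/r$, and then it gets its own bin. In expectation at most $2n$ subcubes are present, so this adds at most $10n/r$ bins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Given the multiset of drawn items, their order is uniformly random. So a $c$-competitive algorithm has $\Ex{\ALG}\leq c\,\Ex{\OPT}$. As $\ln r=\Theta(w)$, Lemmas~\ref{lem:online} and~\ref{lem:opt} give $c=\Omega(r/w^2)$.

For $q=q_0$, both the dimension $2wr$ and $\log(q^w)$ are $\Theta(rw)$. We may assume that $M$ is large. Choose the largest $w$ with $2wr\leq d$ and $q_0^w\leq n$, and pad the instance with zero coordinates and zero vectors. An algorithm can simulate this padding itself, so it does not help. Increasing $w$ by one changes $rw$ by a constant factor. Thus $rw=\Theta(M)$ and $c=\Omega(M/\log^3M)$.

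If $n$ is unrestricted, we can let $q$ grow without changing the dimension $2wr$. Then any additive constant becomes negligible. For binary vectors we take $q=q_0$, so that the dimension is $O(r^3w)$. This gives the last bound, for the ratio without an additive constant.
\end{proof}

\section{Lower Bound in High Dimension}\label{sec:high}

Our algorithm loses one logarithmic factor by using new bins in every epoch, and another one by covering the items of an epoch in geometrically shrinking portions. We now construct an instance on which every algorithm suffers two losses of this kind.

\begin{theorem}\label{thm:high}
For $d\geq n^2$, every algorithm for vector bin packing in random order has competitive ratio $\Omega((\log n/\log\log n)^2)$. The same bound holds for coloring $n$-vertex graphs in random order.
\end{theorem}

In online coloring, a vertex reveals its edges to earlier vertices, and adjacent vertices need different colors. It suffices to treat this problem. Indeed, give every edge a coordinate that belongs to its two ends, and add private coordinates until each vertex has $n$ coordinates. Embed all of them into $[d]$ uniformly at random, and represent a vertex by the indicator vector of its coordinates. The feasible sets are the independent sets. A coloring algorithm can generate these vectors online with the correct distribution. For each earlier neighbor, the new vertex takes a random coordinate of this neighbor that is not yet shared. It then fills up with random unused coordinates.

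\subsection{Construction}

Let $h$ be a large integer, and set
\[
k=h^5,\quad K=kh^2,\quad \delta=h^{-4},\quad \varepsilon=\frac1{32hK},\quad q=h^9,\quad \Lambda=h^{25},\quad m_i=h^{18(h-i+1)}\enspace.
\]
Take a complete $q$-ary tree of height $h$, and call its leaves \emph{cells}. For every \emph{phase} $j\in[h]$, \emph{level} $i\in[h]$, cell $b$, and \emph{label} $x\in\mathbb Z_k$, there is a \emph{batch} $(j,i,b,x)$ of $m_i$ vertices. Each cell thus has $K$ batches.

Every node of the tree gets an independent uniform \emph{shift} in $\mathbb Z_k$. The \emph{type} of a vertex is its label plus the sum of the shifts on the path from its cell to the root. Every vertex $v$ also gets an independent uniform sign $y_v\in\{-1,1\}$. For a node $B$ of height $j$, the \emph{block} $(j,i,B)$ consists of the vertices of phase $j$ and level $i$ whose cell is below $B$. It has $N=q^jm_i$ vertices of each type, and its \emph{density} is $p=h^5/N$. There are three kinds of edges.
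\begin{enumerate}
\item Vertices in the same cell with different labels are adjacent.
\item For all $i'<i$, each vertex of batch $(j,i,b,x)$ is adjacent to $q$ \emph{children} in batch $(j,i',b,x)$. They are assigned uniformly at random subject to every vertex having at most one parent. In a batch of level $i'$, at most $2qh^{-18}m_{i'}\leq\varepsilon m_{i'}/2$ vertices have a parent.
\item Two vertices $u,v$ of a block of density $p$ are joined independently, with probability $p$ if their types differ and with probability $p(1-y_uy_v)$ otherwise.
\end{enumerate}
The edges of the second kind form a forest, similar to the trees in~\cite{BGLP}. Type, sign, and a $2$-coloring of this forest together give a proper coloring with $4k$ colors.

We let the vertices of phase $j$ arrive at independent exponential times with mean $\Lambda^j$. To obtain a uniformly random order, replace each of them by $\Lambda^{h-j}$ nonadjacent twins, whose arrival times have mean $\Lambda^h$. The resulting graph has $h^{O(h)}$ vertices. An algorithm for it yields one for the original graph, provided that we reveal the batch and the arrival time of every vertex: the later twins can then be simulated. Isolated padding vertices can be simulated too. We may fix a deterministic algorithm, and we number its colors in the order of first use.

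\subsection{Proof of Theorem~\ref{thm:high}}

A vertex of phase $j$ and level $i$ is \emph{punctual} if it arrives in $[\Lambda^j(1+\frac{i-1}h),\Lambda^j(1+\frac ih))$. This has probability at least $e^{-2}/h\geq1/(8h)$. A color is \emph{popular} in a batch of level $i$ if at least $\varepsilon m_i$ of its punctual vertices get it. A vertex of batch $(j,i,b,x)$ is
\begin{itemize}
\item \emph{repeated} if it is punctual and its color is popular in some batch $(j,i',b,x)$ with $i'<i$;
\item \emph{old} if its color is among the first $K$ and was used in cell $b$ before time $2\Lambda^{j-1}$.
\end{itemize}
We show that both are rare.

\begin{lemma}\label{lem:repeated}
Every vertex is repeated with probability $O(h^{-2})$.
\end{lemma}

\begin{proof}
Fix $v$ and condition on everything except its children. Suppose that $v$ is punctual. The run before its arrival is determined, including the popular colors of the lower batches. There are at most $h/\varepsilon$ such colors. If $c$ is popular at level $i'$, then at least $\varepsilon m_{i'}/2$ vertices of that batch already have color $c$ and are not children of a vertex other than $v$. The vertex $v$ can only get color $c$ if its $q$ children there avoid all of them. This has probability at most $e^{-\varepsilon q/2}=e^{-h/64}$. A union bound completes the proof.
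\end{proof}

For old vertices, we need that edges of the third kind hide the types while few vertices have arrived. This is a standard second-moment bound for the stochastic block model; compare~\cite{MNS}.

\begin{claim}\label{claim:tv}
Let $p\leq1/2$. On $a$ vertices with hidden uniform signs, join $u$ and $v$ with probability $p(1-y_uy_v)$. The resulting graph has total variation distance at most $2\sqrt{pa}$ from the graph in which every pair is joined independently with probability $p$.
\end{claim}

\begin{proof}
We may assume $pa\leq1/4$. Let $p'=p/(1-p)\leq2p$, and let $L$ be the likelihood ratio of the first graph with respect to the second. Expand $L^2$ over two independent sign vectors, and let $\sigma$ be their entrywise product, which is uniform. With a standard normal variable $\gamma$, we get
\[
\Ex{L^2}=\Ex{\prod_{u<v}(1+p'\sigma_u\sigma_v)}\leq\Ex{e^{p'(\sum_u\sigma_u)^2/2}}
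=\Ex{\cosh(\gamma\sqrt{p'})^a}\leq(1-p'a)^{-1/2}\leq1+2pa\enspace.
\]
The total variation distance is at most $\sqrt{\Ex{L^2}-1}$.
\end{proof}

\begin{lemma}\label{lem:old}
In every block, the expected fraction of old vertices is $O(h^{-2})$.
\end{lemma}

\begin{proof}
Fix a block $(j,i,B)$ with $N$ vertices per type, and let $t=2\Lambda^{j-1}$. For a color $c\leq K$, let $Q_c$ be the union of those batches $(j,i,b,x)$ of the block for which $c$ was used on label $x$ in cell $b$ before time $t$. By the edges of the first kind, $Q_c$ contains at most one batch per cell, and it contains all old vertices of the block that have color $c$. Consider two events.
\begin{itemize}
\item[(a)] Every $Q_c$ has at most $\delta N/2$ vertices of each type.
\item[(b)] The block has no independent set of size $\delta N$ with at most $\delta N/2$ vertices of each type.
\end{itemize}
If both hold, then at most $K\delta N=h^{-2}kN$ of the $kN$ vertices are old. So it suffices to show that each fails with probability $O(h^{-2})$.

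For (b), fix the shifts. A set of this form has at least $(\delta N)^2/4$ pairs with different types. As $p\delta N=h$, a union bound gives a failure probability of at most $\big((ek/\delta)\,e^{-h/4}\big)^{\delta N}$.

For (a), consider the at most $h^2$ blocks whose node is $B$ or an ancestor of $B$. In a modified experiment, the edges of the third kind in each of these blocks appear with probability equal to its density, regardless of types and signs. We compare the two experiments up to time $t$, given the shifts and arrival times. They differ only inside the sets of arrived vertices that share one of these blocks and a type. There are at most $kh^2$ such sets, and their signs affect no other edge seen by time $t$.

A vertex of phase at least $j$ has arrived with probability at most $2/\Lambda$. For each such set, the density times the expected size is thus at most $2h^5/\Lambda$. By Claim~\ref{claim:tv} and Jensen's inequality, the joint distributions of the shifts and the history up to time $t$ have total variation distance at most $kh^2\cdot2\sqrt{2h^5/\Lambda}=O(h^{-3})$.

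In every other block, changing the shift of a node directly below $B$ either leaves all types unchanged or moves them all by the same amount. In the modified experiment, the shifts of these $q$ nodes are therefore independent and uniform, even given all other shifts and the history up to time $t$. This history determines $Q_c$. The number of vertices of a given type in $Q_c$ is then a sum of $q$ independent terms in $[0,N/q]$, with mean at most $N/k\leq\delta N/4$. By Hoeffding's inequality, it exceeds $\delta N/2$ with probability at most $e^{-q\delta^2/8}=e^{-h/8}$. A union bound over the $kK$ pairs of a type and a color proves the bound for (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Call a batch of level $i$ \emph{good} if at least $m_i/(16h)$ of its vertices are punctual and at most $m_i/(32h)$ are repeated or old. The first condition fails with probability $o(1)$ by a Chernoff bound. By Lemmas~\ref{lem:repeated} and~\ref{lem:old} and Markov's inequality, the second fails for an expected $O(1/h)$ fraction of the batches. Hence some cell has $(1-o(1))K$ good batches in expectation.

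We claim that the algorithm uses at least as many colors as this cell has good batches. This is clear if it uses more than $K$ colors. Otherwise, a good batch of level $i$ has at least $m_i/(32h)=K\varepsilon m_i$ punctual vertices that are neither repeated nor old. Assign to the batch a color that at least $\varepsilon m_i$ of them get. This color is popular in the batch.

The assigned colors are distinct. For batches with different labels, this follows from the edges of the first kind. For the same label and different phases, the vertices of the later batch would otherwise be old. For the same label and phase, the vertices of the higher level would otherwise be repeated.

The graph is always $4k$-colorable, so the competitive ratio is at least $(1-o(1))K/(4k)=\Omega(h^2)$. For a given $n$, we can choose $h=\Theta(\log n/\log\log n)$.
\end{proof}

\end{document}
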